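\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hn}{\hat\nu}
\newcommand{\hk}{\hat\kappa}

\begin{document}
\title{All-order calculation of scalar turbulence in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perturbation series for a passive scalar in freely decaying Navier-Stokes turbulence is summed to all orders in the limit of large space dimension $d$, for every Reynolds and Prandtl number. The scalar cascade rate is obtained in closed form. In the inertial-convective range, the compensated spectra that define Batchelor's and Kolmogorov's constants both equal $(2\pi)^{-1/2}d^{1/3}(k_0/k)^{1/3}$, where $k_0$ is an explicit outer wavenumber. Thus the first-order $d^{1/3}$ law survives, but the $k^{-5/3}$ spectrum assumed in its derivation does not. At large Prandtl number a viscous-convective $k^{-1}$ range appears, and its constant is also found exactly.
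\end{abstract}

\maketitle

\section{Introduction}

Field theory gives access to the universal constants of turbulence, but usually through a series truncated at low order. Since there is no small parameter, the truncation error is unknown. In this paper we sum the whole series for a passive scalar in the limit of large dimension.

According to phenomenology, the velocity ${\bf u}$ and the scalar $\psi$ have the inertial-convective spectra
\be
E^u=K^u(\Pi^u)^{2/3}k^{-5/3},\qquad
E^\psi=K^\psi\,\Pi^\psi(\Pi^u)^{-1/3}k^{-5/3},
\label{eq:Kdef}
\ee
where $\Pi^{u,\psi}$ are the cascade rates. Following Verma \cite{Verma}, we call $K^\psi$ Batchelor's constant; it is also known as the Obukhov-Corrsin constant. At large Prandtl number this range is followed by a viscous-convective range with $E^\psi\propto k^{-1}$ \cite{Batchelor}.

Verma \cite{Verma} substituted the spectra (\ref{eq:Kdef}) into the first-order flux formula. He found $K^\psi\approx1.25$ for $d=3$, close to the value of Yakhot and Orszag \cite{YO}, and $K^\psi\approx K^u\propto d^{1/3}$ for large $d$. Adzhemyan et al.\ \cite{Pr2} later computed the turbulent Prandtl number to two loops; see Ref.~\cite{Review} for a recent survey. Exact scalar spectra are known for prescribed white-in-time velocities \cite{Kraichnan}. For stochastically forced Navier-Stokes flow in two dimensions, Bedrossian et al.\ \cite{BBPS} proved the cumulative $k^{-1}$ law up to constant factors.

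The large-$d$ limit has been studied mainly for the velocity. Fournier, Frisch and Rose \cite{FFR} considered Gaussian initial data. They found that the series has a limit term by term, but found no way to sum it. For power-law forcing, the renormalization group at $d=\infty$ has been carried to three \cite{A3} and recently to five loops \cite{A5}. Yakhot \cite{Yakhot} argued that Kolmogorov scaling is exact at $d=\infty$, while Falkovich, Fouxon and Oz \cite{FFO} suggested Burgers scaling. Both arguments treat the pressure as negligible. Closest to our velocity result is the one-loop theory of decaying turbulence by Fedorenko, Le Doussal and Wiese \cite{FLW}. It gives a structure function linear in the separation, and reduces to the Burgers theory at large $d$. To our knowledge, no all-order solution has been published for a scalar carried by such a flow.

Here we obtain one, for arbitrary Prandtl number and without assuming the evolved spectra or a relaxation time. We borrow two ideas. The first is the representation of the fields by backward stochastic trajectories \cite{CI,ED}. The second is the self-averaging of scalar products for a particle in a high-dimensional random field \cite{CKLP,FKL}. Throughout, we first let $d\to\infty$ in each order of perturbation theory, then sum the series, and only then let the viscosity vanish.

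Section II derives closed equations and shows that they sum the series. Section III extracts the cascade rates and the constants of the two convective ranges. We conclude in Section IV.

\section{Summation of the perturbation series}

The unforced equations in $\mathbb R^d$ are
\be
\partial_t{\bf u}+\lambda\,{\sf P}({\bf u}\cdot\nabla){\bf u}=\nu\nabla^2{\bf u},\qquad
\partial_t\psi+\lambda({\bf u}\cdot\nabla)\psi=\kappa\nabla^2\psi .
\label{eq:NS}
\ee
Here ${\sf P}=1-{\sf Q}$ is the transverse projector. The parameter $\lambda$ counts orders and is set to 1 at the end. The initial data are ${\sf P}{\bf g}$ and $\psi_0$, where ${\bf g}$ and $\psi_0$ are independent Gaussian fields with zero mean and
\be
\la g_i(0)g_j({\bf r})\ra=\frac{\delta_{ij}}{d}\,C_d(r^2),\qquad
\la\psi_0(0)\psi_0({\bf r})\ra=B_d(r^2).
\ee
Their spectra put the weights $\mu^u(dp)$ and $\mu^\psi(dp)$ uniformly on the sphere $k^2=2dp$. The measures $\mu^{u,\psi}$ are finite, nonzero, independent of $d$, and compactly supported in $(0,\infty)$. Angular averaging gives
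\be
C_d(x)=\int\mu^u(dp)\sum_{n\ge0}\frac{(-px)^n}{n!}\,\frac{d^n}{d(d+2)\cdots(d+2n-2)},
\ee
and similarly for $B_d$. Each derivative of $C_d$ and $B_d$ is bounded on $x\ge0$ uniformly in $d$, and converges locally uniformly to the corresponding derivative of
\be
C(x)=\int e^{-px}\mu^u(dp),\qquad B(x)=\int e^{-px}\mu^\psi(dp).
\ee
We write $\gamma=-2C'$. This function is positive, decreasing and log-convex.

We hold $\hn=\nu d>0$ and $\hk=\kappa d>0$ fixed, and put $\rho=\kappa/\nu=1/Pr$. The fields are observed at time $T$. Until the series is summed, every field is a formal series in $\lambda$, and every estimate refers to a fixed order.

\medskip\noindent{\it Elimination of the pressure.}
Let ${\bf v}$ solve the non-potential Burgers equation
\be
\partial_t{\bf v}+\lambda({\bf v}\cdot\nabla){\bf v}=\nu\nabla^2{\bf v},\qquad {\bf v}(0)={\bf g}.
\label{eq:Burgers}
\ee
We show that ${\bf v}$ may replace ${\bf u}$ in the two-point functions. Write $\|{\bf a}\|^2=\la|{\bf a}|^2\ra$. We need two estimates.

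(i) Let ${\bf a}$ be built from $n$ factors ${\bf g}$ by heat kernels, projectors and the product $({\bf a}'\cdot\nabla){\bf a}''$. A diagram for $\|{\bf a}\|^2$ has $n$ Wick pairs, each with a factor $1/d$. It has $2n-2$ vertices, each with one wavevector of length $O(\sqrt d)$. The vector index of each ${\bf g}$ runs through projectors until it ends on a wavevector or at the root. The indices therefore form $n-1$ open chains ${\bf k}\cdot{\sf P}\cdots{\sf P}\,{\bf k}'=O(d)$ and at most one closed chain, which passes through the roots. The closed chain is at most $d$, and at most 1 if it contains the rank-one projector ${\sf Q}$. Hence
\be
\|{\bf a}\|=O(1),\qquad \|{\sf Q}{\bf a}\|=O(d^{-1/2}).
\label{eq:count}
\ee

(ii) For unit vectors ${\bf e}_i$, the Gaussian variable ${\bf e}_0\cdot\nabla^j{\bf g}[{\bf e}_1,\dots,{\bf e}_j]$ has variance $O(1/d)$. The operator norm of $\nabla^j{\bf g}$ at a point is at most twice the maximum of this variable over a net of $e^{O(d)}$ choices of the ${\bf e}_i$. By the union bound, all its moments are bounded uniformly in $d$. Heat kernels and the Leibniz rule preserve this property, so every order of $\nabla^j{\bf v}$ has it.

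The difference ${\bf b}={\bf u}-{\bf v}$ satisfies
\be
{\bf b}(t)=-e^{\nu t\nabla^2}{\sf Q}{\bf g}
+\lambda\int_0^t e^{\nu(t-s)\nabla^2}\big[{\sf Q}({\bf v}\cdot\nabla){\bf v}
-{\sf P}({\bf u}\cdot\nabla){\bf b}-{\sf P}({\bf b}\cdot\nabla){\bf v}\big]ds .
\ee
The terms with ${\sf Q}$ tend to zero by Eq.~(\ref{eq:count}). Each order ${\bf u}^{(i)}$ is solenoidal and homogeneous, so Eq.~(\ref{eq:count}) also gives
\be
\|({\bf u}^{(i)}\cdot\nabla){\bf b}^{(j)}\|^2
=-\la{\bf b}^{(j)}\cdot({\bf u}^{(i)}\cdot\nabla)^2{\bf b}^{(j)}\ra\le c\,\|{\bf b}^{(j)}\| .
\ee
For polynomials of bounded degree in Gaussian variables, the $L^4$ norm is at most a dimension-free constant times the $L^2$ norm \cite{Janson}. With (ii) and H\"older's inequality this gives $\|({\bf b}^{(j)}\cdot\nabla){\bf v}^{(i)}\|\le c\|{\bf b}^{(j)}\|$. By induction, $\|{\bf b}^{(n)}\|\to0$ for every $n$.

For the scalar, form a vector from $d$ independent copies of $\psi_0/\sqrt d$. The same induction, without the ${\sf Q}$ terms, shows that advection by ${\bf u}$ and by ${\bf v}$ give the same limit of $\la\psi\psi\ra$.

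Note that $\nabla\cdot{\bf v}$ is of order one. The projector may thus be dropped from $({\bf u}\cdot\nabla){\bf u}$, but not from $\nabla\cdot({\bf u}{\bf u})$. This distinction matters in comparing with Ref.~\cite{FFR}, where incompressibility was found to persist at $d=\infty$.

\medskip\noindent{\it Self-averaging.}
Call a vector {\it constant} if it does not depend on ${\bf g}$. Our constant vectors are sums of ${\bf r}$ and Brownian increments with variance $O(1/d)$ per component. Their scalar products have non-random limits by the law of large numbers. Call a vector {\it elementary} if it is constant, or equals $\nabla^j{\bf g}({\bf y})[{\bf Z}_1,\dots,{\bf Z}_j]$ with $j\ge0$, ${\bf y}$ constant and each ${\bf Z}_i$ elementary.

A series is {\it admissible} if its coefficients are sums of elementary vectors, integrated over times and Brownian shifts. An admissible position must also have a constant zeroth order. Taylor expansion shows that ${\bf g}$ and ${\bf v}$ at an admissible position are admissible, and so are the stochastic trajectories of ${\bf v}$. Let $\simeq$ denote equality of coefficients up to errors whose moments vanish as $d\to\infty$. For admissible ${\bf Z},{\bf Z}'$, admissible positions ${\bf Y},{\bf Y}'$ and constant ${\bf e}$, we claim
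\be
{\bf Z}\cdot{\bf Z}'\simeq\text{a non-random series},\qquad
{\bf e}\cdot{\bf g}({\bf Y})\simeq0,\qquad
{\bf g}({\bf Y})\cdot{\bf g}({\bf Y}')\simeq C(|{\bf Y}-{\bf Y}'|^2).
\label{eq:rules}
\ee

To prove this, fix the constant vectors. Average a product of scalar products of elementary vectors that contains $2n$ factors ${\bf g}$. Each Wick pair gives a factor $1/d$, one summed index, and a derivative of $C_d(|{\bf y}-{\bf y}'|^2)$. This derivative consists of Kronecker symbols and components of ${\bf y}-{\bf y}'$, with bounded coefficients. The summed index occurs twice, once in the slot occupied by each member of the pair. So the indices form open chains, which are $O(1)$, and loops, which give $d$.

A term survives only if it has $n$ loops, that is, if every index closes on itself. The members of each pair must then be the two sides of one scalar product, or be arguments of factors that coincide or are paired. By induction on the depth of nesting, no pair joins two different scalar products. The average therefore factorizes, which is the first rule. An index contracted with ${\bf e}$ cannot close, which is the second. In ${\bf g}({\bf Y})\cdot{\bf g}({\bf Y}')$ the two outermost factors must be paired. The terms with this pairing add up to $\la C_d(|{\bf Y}-{\bf Y}'|^2)\ra$, so the third rule follows from the first. All bounds are polynomial in the constant vectors and can be averaged over them.

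\medskip\noindent{\it Closed equations.}
From an admissible position ${\bf Y}$ at time $t$, run the backward trajectory
\be
{\bf Y}_s={\bf Y}+\sqrt{2\nu}\,{\bf W}_{t-s}-\lambda\int_s^t{\bf U}_{s'}ds',\qquad {\bf U}_s={\bf v}({\bf Y}_s,s),
\ee
with a new Brownian motion ${\bf W}$. By It\^o's formula and Eq.~(\ref{eq:Burgers}), ${\bf U}_s$ is a martingale for decreasing $s$. Hence ${\bf v}({\bf Y},t)$ is the ${\bf W}$-average of ${\bf g}({\bf Y}_0)$. Write
\be
{\bf Y}_0={\bf A}+\bm\zeta,\qquad {\bf A}={\bf Y}-\lambda t\,{\bf v}({\bf Y},t),\qquad
\bm\zeta=\sqrt{2\nu}\,{\bf W}_t-\lambda\int_0^t({\bf U}_s-{\bf U}_t)ds .
\ee
The ${\bf W}$-average of $\bm\zeta$ is zero. By the first rule, $\bm\zeta\cdot{\bf Z}\simeq0$ for every admissible ${\bf Z}$ independent of ${\bf W}$. Define $H$ by $|\bm\zeta|^2\simeq H/2$. The third rule, with independent Brownian motions at the two points, gives
\be
{\bf v}({\bf Y},t)\cdot{\bf v}({\bf Y}',s)\simeq C\big(\bar H+|{\bf A}-{\bf A}'|^2\big),\qquad
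\bar H=\tfrac12[H(t)+H(s)].
\label{eq:twopoint}
\ee
In particular $|{\bf v}|^2\simeq C(H)$. The second rule and the orthogonality of martingale increments give
\be
H(t)=4\hn t+4\lambda^2\int_0^t s\,[C(H(s))-C(H(t))]\,ds .
\ee
Here $H(s)$ refers at first to the point ${\bf Y}_s$, but induction on the order shows that $H$ does not depend on the point. Differentiating, we obtain
\be
H'(t)=\frac{4\hn}{m(t)},\qquad m(t)=1-\lambda^2t^2\gamma(H(t)),\qquad H(0)=0 .
\label{eq:H}
\ee

The scalar at time $T$ is the average of $\psi_0({\bf X}_0)$ over backward trajectories ${\bf X}_t$ with diffusivity $\kappa$. Along such a trajectory, with ${\bf V}_t={\bf v}({\bf X}_t,t)$,
\be
{\bf A}_t={\bf X}_T+\sqrt{2\kappa}\,{\bf W}_{T-t}-\lambda J_t{\bf V},\qquad
J_tf=tf(t)+\int_t^Tf(t')dt' .
\ee
Take two trajectories with independent noises and separation ${\bf r}$ at time $T$. Let $D_1(t,s)$ be the argument of $C$ in Eq.~(\ref{eq:twopoint}) for two points of the same trajectory. Let $D_2(t,s)$ be the argument for one point of each. Expanding $|{\bf A}-{\bf A}'|^2$ with Eqs.~(\ref{eq:rules}, \ref{eq:twopoint}) gives, for $a=1,2$,
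\begin{gather}
D_a(t,s)=\bar H+N_a+\lambda^2\big[Q_1(t,t)+Q_1(s,s)-2Q_a(t,s)\big],\qquad Q_a=J_tJ_s\,C(D_a),
\label{eq:D}\\
N_1=2\hk|t-s|,\qquad N_2=r^2+2\hk(2T-t-s).\nonumber
\end{gather}
Equations (\ref{eq:H}, \ref{eq:D}) fix every order recursively. Thus, to all orders,
\be
\la{\bf u}(0)\cdot{\bf u}({\bf r})\ra\to C(D^u),\qquad
\la\psi(0)\psi({\bf r})\ra\to B(D^\psi),\qquad
D^u=D_2(T,T),\quad D^\psi=D_2(0,0).
\label{eq:result}
\ee
At $t=s=T$, Eq.~(\ref{eq:D}) reduces to
\be
D^u=H(T)+r^2+2\lambda^2T^2\,[C(H(T))-C(D^u)].
\label{eq:Du}
\ee
This last equation has the form of the large-$N$ self-consistency equation for pinned manifolds \cite{LW}, a problem related to potential Burgers turbulence \cite{BMP}. For $Pr\ne1$ the scalar requires the full two-time system (\ref{eq:D}).

\medskip\noindent{\it The sum of the series.}
We now treat $\lambda^2\ge0$ as a number. Since $m'=-2\lambda^2t\gamma+4\hn\lambda^2t^2|\gamma'|/m$ is positive for small $m$, the function $m$ never reaches zero. So $H$ exists for all times. Log-convexity gives
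\be
\lambda^2ts\,\gamma(D)\le\sqrt{(1-m(t))(1-m(s))}<1\qquad\text{for } D\ge\bar H .
\label{eq:gap}
\ee

Iterate Eq.~(\ref{eq:D}) starting from $D_a=\bar H+N_a$. Regard $(D_1,D_2)$ as one kernel $D$ on two copies of $[0,T]$. Suppose $D-\bar H$ is a squared distance in a Hilbert space, as $N$ is. Then $e^{-pD}$ is positive definite, and so is $C(D)$. The next iterate therefore has the same form. Thus all iterates obey $D_a\ge\bar H$ and $D_1(t,t)=H(t)$.

The iteration is a contraction. The local term $-2\lambda^2ts\,C(D_a(t,s))$ has Lipschitz constant below one by Eq.~(\ref{eq:gap}). For $a=1$ and $t<s$, the bracket in Eq.~(\ref{eq:D}) is the quadratic form of $C(D_1)$ on the measure $t\delta_t+{\bf 1}_{[t,s]}-s\delta_s$. Its remaining terms are fixed diagonal values and integrals within $[t,s]^2$. They have Lipschitz constant $O(1/\beta)$ in the supremum norm with weight $e^{-\beta|t-s|}$. The same holds for the integrals of $C(D_2)$, with weight $e^{-\beta(2T-t-s)}$. Since $D_1$ does not involve $D_2$, a large $\beta$ gives a unique solution with $D_a\ge\bar H$.

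The same bounds make the linearized equations invertible. By the implicit function theorem, the solution is analytic in $\lambda^2$ near every point of $[0,\infty)$. Hence the limiting series converges for small $\lambda$, and Eq.~(\ref{eq:result}) is its analytic continuation to all Reynolds numbers. Applied to difference quotients, the bounds also show that $D_1$ is smooth for $t\le s$ and that $D_2$ is smooth on $[0,T]^2$. From now on $\lambda=1$.

The difference $\Delta=D_2-D_1$ satisfies
\be
\Delta=r^2+4\hk\,[T-\max(t,s)]+2J_tJ_s\,[C(D_1)-C(D_1+\Delta)].
\label{eq:Delta}
\ee
Iteration from zero shows that $\Delta\ge0$. Each iterate is a Bernstein function of $r^2$, that is, nonnegative with a completely monotone derivative. This class is closed under composition, positive combinations and limits \cite{SSV}. Consequently $B(D^\psi)$ is completely monotone in $r^2$, and
\be
B(D^\psi)=2\int_0^\infty E^\psi(k)\,e^{-k^2r^2/2d}\,dk
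\label{eq:spec}
\ee
defines a nonnegative spectral measure. The same holds for $E^u$.

As a check, differentiate Eq.~(\ref{eq:Delta}) at $r=0$. There $\Delta$ vanishes for $\max(t,s)=T$, and $D_1$ does not depend on $T$. We find $\partial_T\Delta=4\hk\,\partial_{r^2}\Delta$. This is the exact balance $\partial_T\la\psi^2\ra=-2\kappa\la|\nabla\psi|^2\ra$.

\section{Calculation of cascade rates and constants}

To pass to small $\nu$ and $\kappa$ we need estimates that are uniform in the Reynolds number. Let $t\le s$, and put
\be
\gamma_a=\gamma(D_a),\qquad M_a=1-ts\gamma_a>0,\qquad P_a=\partial_tD_a,\qquad
\omega_a=\frac{t\gamma_a}{M_a}=\frac1s\Big(\frac1{M_a}-1\Big).
\ee
Differentiating Eqs.~(\ref{eq:D}, \ref{eq:Delta}) and using $mH'=4\hn$, we find
\begin{align}
M_1\,\partial_sD_1&=2(\hn+\hk)+s\int_t^s(\gamma_1\partial_sD_1)(t',s)\,dt',\label{eq:Q1}\\
M_1P_1&=2(\hn-\hk)-t\int_t^s\gamma_1P_1\,ds',\label{eq:P1}\\
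M_2P_2&=2(\hn-\hk)-t\int_t^T\gamma_1P_1\,ds'+t\int_s^T\gamma_2P_2\,ds' .
\end{align}
Integrals over $s'$ are taken at fixed $t$. The last two equations integrate to
\be
M_1P_1=2(\hn-\hk)\,e^{-\int_t^s\omega_1ds'},\qquad
M_2P_2=M_1P_1\,e^{-\int_s^T(\omega_1-\omega_2)ds'} .
\label{eq:Psol}
\ee
Since $\Delta\ge0$, we have $M_2\ge M_1$ and $\omega_2\le\omega_1$. Equation (\ref{eq:Q1}) gives $\partial_sD_1>0$. Equation (\ref{eq:P1}) gives $M_1\partial_sP_1=ts\gamma'(D_1)P_1\partial_sD_1$, so $|P_1|$ decreases with $s$. Therefore $P_a$ has the sign of $1-\rho$, and
\be
|P_2|\le\frac{2|\hn-\hk|}{M_2},\qquad |P_2|\le|P_1|\le\tfrac12|1-\rho|\,H'(t).
\label{eq:Pbound}
\ee

Now go from $(T,T)$ down the diagonal to $(s,s)$, and then to $(t,s)$. By symmetry, the derivative of $D_2$ along the diagonal is $2P_2$. With $\bar\rho=\min(\rho,1)$, the sign of $P_2$ and the second bound in Eq.~(\ref{eq:Pbound}) give
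\be
D_2(t,s)\ge\bar\rho\,D^u+(1-\bar\rho)\bar H .
\ee
By log-convexity and Eq.~(\ref{eq:gap}), $ts\gamma_2\le[ts\gamma(D^u)]^{\bar\rho}$. Using $1-x^{\bar\rho}\ge\bar\rho(1-x)$ and $D^u\ge H(T)$, we obtain
\be
M_2(t,s)\ge\bar\rho\,\big[1-(1-m(T))\,t/T\big].
\label{eq:M2}
\ee
Integrating the first bound in Eq.~(\ref{eq:Pbound}) along the same path yields
\be
|D_2(t,s)-D^u|\le\frac{4|\hn-\hk|\,T}{\bar\rho}\Big[1+\ln\frac1{m(T)}\Big].
\label{eq:key}
\ee
This holds at all Reynolds and Prandtl numbers. In particular it bounds $|D^\psi-D^u|$.

\medskip\noindent{\it Cascade rates.}
Let $t_*=\gamma(0)^{-1/2}$. Put $H_*=0$ for $t\le t_*$. For $t>t_*$ define $H_*$ by
\be
t^2\gamma(H_*)=1,\qquad\text{so that}\qquad H_*'=\frac1{t^3C''(H_*)} .
\ee
The difference $h=H-H_*$ is nonnegative because $m>0$. On $[0,T]$ we have $m\ge c\min(h,1)$ and $h'\le4\hn/m$. Hence $h=O(\hn^{1/2})$.

For $t>t_*$ we have $m=2h[1+O(h)]/(tH_*')$ and $h'=4\hn/m-H_*'$. Thus $h'$ is bounded away from zero, with the restoring sign, whenever $m/\hn$ differs from $4/H_*'$ by a fixed amount. Such a difference disappears in a time $O(\hn^{1/2})$. So, locally uniformly in $t>t_*$,
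\be
m(t)/\hn\to4/H_*'(t).
\label{eq:m}
\ee

Take $T>t_*$ and let $\hn\to0$ at fixed $Pr$. The right side of Eq.~(\ref{eq:key}) is then $O(\hn\ln(1/\hn))$. Hence $D^\psi$ and $D^u$ have a common limit $D_*\ge H_*$, given by
\be
D_*-H_*-2T^2[C(H_*)-C(D_*)]=r^2,\qquad H_*=H_*(T).
\label{eq:Dstar}
\ee
At $r=0$ this gives $\la u^2\ra=C(H_*)$ and $\la\psi^2\ra=B(H_*)$. Both decay although $\nu$ and $\kappa$ have vanished. The cascade rates are the rates of loss of $\la u^2\ra/2$ and $\la\psi^2\ra/2$:
\be
\Pi^u=\frac1{4T^5C''(H_*)},\qquad \Pi^\psi=\frac{-B'(H_*)}{2T^3C''(H_*)} .
\label{eq:flux}
\ee
They are independent of the Prandtl number. For example, if the two fields start on single shells $k_u$ and $k_\psi$, then $\la u^2\ra\propto T^{-2}$ and $\la\psi^2\ra\propto T^{-2k_\psi^2/k_u^2}$.

\medskip\noindent{\it Inertial-convective range.}
The linear term on the left of Eq.~(\ref{eq:Dstar}) vanishes, so $D_*-H_*=r/[T\sqrt{C''(H_*)}]+O(r^2)$. The structure functions $S^u=\la|{\bf u}({\bf r})-{\bf u}(0)|^2\ra$ and $S^\psi=\la[\psi({\bf r})-\psi(0)]^2\ra$ are therefore
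\be
S^{u,\psi}(r)=\frac{2\,\Pi^{u,\psi}\,r}{\sqrt{\Pi^uT}}+O(r^2).
\label{eq:S}
\ee
By Eq.~(\ref{eq:spec}), $S/4r^2$ is the Laplace transform, in the variable $k^2/2d$, of the monotone function $\int_k^\infty E\,dk'$. Karamata's theorem \cite{Feller} states that a monotone function whose transform behaves as $x^{-1/2}$ for $x\to0$ behaves as $(\pi p)^{-1/2}$ for $p\to\infty$. Hence
\be
E^{u,\psi}(k)\sim\Pi^{u,\psi}\Big(\frac{d}{2\pi\,\Pi^uT}\Big)^{1/2}k^{-2},
\label{eq:k2}
\ee
in the sense that the integrals of the two sides from $k$ to $\infty$ are asymptotically equal. Substitution into Eq.~(\ref{eq:Kdef}) gives
\be
K^\psi=K^u=\frac{d^{1/3}}{\sqrt{2\pi}}\Big(\frac{k_0}{k}\Big)^{1/3},\qquad
k_0=\Big(\frac{d}{\Pi^uT^3}\Big)^{1/2},\qquad k\gg k_0 .
\label{eq:K}
\ee
This holds for every Prandtl number and for all initial spectra in our class. For a single initial shell, $k_0=k_u$.

\medskip\noindent{\it Dissipation range.}
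We next resolve the scales at which $Pr$ matters. Define
\be
t_c=\frac{4\hn T}{H_*'(T)}=\frac{\nu d}{\Pi^uT},\qquad
t=T-t_c\tau,\quad s=T-t_c\sigma,\quad r^2=\hn t_c\,\xi,\quad w_a=\frac{TM_a}{t_c},
\ee
and let $\hn\to0$ at fixed $\xi$ and $\rho$. Equation (\ref{eq:Du}) gives $D^u-H(T)\le r^2/m(T)=O(\hn)$. By Eqs.~(\ref{eq:gap}, \ref{eq:Pbound}, \ref{eq:m}), on bounded sets the $w_a$ are uniformly bounded, uniformly Lipschitz, and at least $1-o(1)$. Equation (\ref{eq:Psol}) shows that any limit obeys $w_1(\tau,\tau)=1$ and, for $\sigma\le\tau$,
\be
\partial_\tau w_1=1-\frac{1-\rho}{w_1}\,e^{-\int_\sigma^\tau d\sigma'/w_1},\qquad
\partial_\tau w_2=1-\frac{1-\rho}{w_2}\,e^{-\int_0^\tau d\sigma'/w_1+\int_0^\sigma d\sigma'/w_2}.
\label{eq:wtau}
\ee
The first equation is solved by
\be
w_1=\sqrt{1+2\rho z+z^2},\qquad z=|\tau-\sigma|,
\ee
as one checks from $\int_0^zdz'/w_1=\ln[(z+\rho+w_1)/(1+\rho)]$.

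To leading order $\Delta=2\hn T(w_2-w_1)$. Expanding Eq.~(\ref{eq:Delta}) to second order in $\Delta$ and dividing by $\hn t_c$ gives
\be
w_2^2-w_1^2=\xi+4\rho\min(\tau,\sigma)+2\,I[w_2-w_1],\qquad
I[f]=\int_0^\tau f(\tau',\sigma)d\tau'+\int_0^\sigma f(\tau,\sigma')d\sigma' .
\label{eq:inner}
\ee
The equations for $w_1$ and $w_2$ are of Volterra type, and are Lipschitz for $w_a\ge1$. Their solutions are therefore unique, and the limits exist. The initial spectra have dropped out. On the diagonal, $W(\tau)=w_2(\tau,\tau)$ obeys
\be
W'=2-\frac{2(1-\rho)}{W}\,e^{-\Lambda},\qquad W(0)=\sqrt{1+\xi},\qquad
\Lambda=\int_0^\tau\Big(\frac1{w_1}-\frac1{w_2}\Big)d\sigma\ge0 .
\label{eq:W}
\ee

We still have to pass to the limit in $D^\psi=D^u-2\int_0^TP_2(t,t)\,dt$. Split the integral at a fixed $t_1\in(t_*,T)$. For $t\ge t_1$, Eqs.~(\ref{eq:Pbound}, \ref{eq:M2}, \ref{eq:m}) give $w_1\le c(1+z)$ and $w_2\ge c'(1+\tau)$, uniformly in $\hn$ and $\xi$. By Eq.~(\ref{eq:Psol}), $P_2(t,t)=O((1+\tau)^{-1-c''})$ with $c''>0$. So dominated convergence applies to this part.

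For $t<t_1$, $M_2$ is bounded below. In Eq.~(\ref{eq:Psol}), $P_2/\hn$ depends on $\xi$ only through $D_2$, which tends uniformly to $H_*(T)$ by Eq.~(\ref{eq:key}). This part therefore changes $D^\psi(\xi)-D^\psi(0)$ only by $o(\hn)$. We conclude that
\be
\frac{S^\psi}{2\Pi^\psi t_c}\to\Phi(\xi)=\Psi(\xi)-\Psi(0),\qquad
\Psi(\xi)=\lim_{\tau\to\infty}[W(\tau)-2\tau].
\label{eq:Phi}
\ee

The function $\Phi$ depends only on $\xi$ and $Pr$. Our bounds are uniform in $\xi$, so $\Phi=\sqrt\xi+O(1)$ at large $\xi$, in agreement with Eq.~(\ref{eq:S}). For $Pr=1$ we have $\Phi=\sqrt{1+\xi}-1$. This corresponds to the spectrum (\ref{eq:k2}) multiplied by $e^{-\nu t_ck^2/2}$, which satisfies $2\kappa\int k^2E^\psi dk=\Pi^\psi$.

\medskip\noindent{\it Viscous-convective range.}
Let $\delta=\xi+\rho$ be small, and put $\ell=\ln(1/\delta)$. By Eq.~(\ref{eq:inner}), $y=w_2^2-w_1^2$ satisfies
\be
y=\xi+4\rho\min(\tau,\sigma)+I\Big[\frac{2y}{w_1+w_2}\Big].
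\ee
Let $y_\alpha$ solve the linear equation in which $(w_1+w_2)/2$ is replaced by $R_\alpha=\sqrt{\alpha^2+z^2}$. The kernels are positive, so solutions increase with both the source and the kernel.

Direct substitution shows that
\be
y_*=(1+\sqrt2R_1)\,e^{\sqrt2(\tau+\sigma-R_1)}\qquad\text{solves}\qquad
\partial_\tau\partial_\sigma y_*=(\partial_\tau+\partial_\sigma)\frac{y_*}{R_1}.
\ee
Its profile in $z$ is the known closed-form ground state of the one-dimensional soft Coulomb potential \cite{LC}. Integrating from $-\infty$ in both variables gives
\be
y_*=j(\tau)+j(\sigma)+I[y_*/R_1],\qquad j(\sigma)=\int_{-\infty}^0\frac{y_*}{R_1}(\tau',\sigma)\,d\tau' .
\ee
Since $z\le R_1\le z+1$, we have $1/10<j<1$ for $\sigma\ge0$. The response to a unit source thus lies between $y_*/2$ and $5y_*$. The source $\min(\tau,\sigma)$ is a superposition of unit sources switched on along the diagonal, and $\alpha$ can be scaled out. Hence, for $\tau\ge2$ and $1\le\alpha\le2$,
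\be
\max_{[0,\tau]^2}y_1\le c_1\delta\,e^{2\sqrt2\,\tau},\qquad
y_\alpha(\tau,\tau)\ge c_2\delta\,e^{2\sqrt2\,\tau/\alpha}.
\label{eq:lin}
\ee

Choose $\tau_1=(\ell-\ln\ell)/(2\sqrt2)$. Since $w_2\ge w_1\ge R_1$, we have $y\le y_1\le c_1/\ell$ on $[0,\tau_1]^2$. On this square $w_2^2=R_1^2+2\rho z+y\le R_\alpha^2$ with $\alpha=1+O(1/\ell)$, so also $y\ge y_\alpha$. By Eq.~(\ref{eq:lin}), $W(\tau_1)-1$ lies between two positive multiples of $1/\ell$.

Equation (\ref{eq:W}) gives $2-2/W\le W'\le2$. Thus $W+\ln(W-1)$ grows at rate at least 2, and for $\tau\ge\tau_1$
\be
-\ln\ell-\ln(1+2\tau)-c\le W(\tau)-2(\tau-\tau_1)\le2 .
\label{eq:Wb}
\ee
In particular $W(\sigma)\ge\sigma$ for $\sigma\ge\ell$. Equation (\ref{eq:wtau}) gives $\partial_\tau w_2\ge0$ for $\sigma\le\tau$. For $\tau\ge2\ell$ we therefore have $w_2(\tau,\sigma)\ge\max[\tau-\sigma,W(\sigma)]\ge\tau/2$.

Together with $w_1\le1+z$, this gives $\Lambda\ge\ln(1+\tau)-2$. Hence $0\le2-W'\le2e^2/\tau^2$ for $\tau\ge2\ell$. Evaluating Eq.~(\ref{eq:Wb}) at $\tau=2\ell$, we obtain
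\be
\Psi=-2\tau_1+O(\ln\ell)=\frac{\ln(\xi+\rho)}{\sqrt2}+O(\ln\ell).
\ee
If $\xi\le1$ is not small, then $\Psi=O(1)$, because $\Psi$ increases with $\xi$ and $\Psi\le W(0)$. Therefore, as $Pr\to\infty$, uniformly for $0\le\xi\le1$,
\be
\Phi(\xi)=\frac1{\sqrt2}\ln(1+Pr\,\xi)+O(\ln\ln Pr).
\label{eq:log}
\ee
This is the real-space form of the viscous-convective law
\be
E^\psi(k)=\frac{\Pi^\psi t_c}{\sqrt2}\,k^{-1},\qquad (\nu t_c)^{-1/2}\ll k\ll(\kappa t_c)^{-1/2}.
\label{eq:k1}
\ee
The constant is exactly $1/\sqrt2$. The time that enters is $t_c$, and not the Kolmogorov time $(\nu/\Pi^u)^{1/2}$ of Ref.~\cite{Batchelor}.

Table \ref{tab} compares these results with the first-order calculation. The equality of $K^\psi$ and $K^u$, seen numerically in Ref.~\cite{Verma} for $d\ge25$, is exact in our limit. So is the factor $d^{1/3}$ at fixed $k/k_0$. Its coefficient, however, is not a constant, and tends to zero deep in the inertial range. The first-order calculation could not detect this because it takes $k^{-5/3}$ as input. The linear law (\ref{eq:S}) agrees with the one-loop velocity result of Ref.~\cite{FLW}, and with the suggestion of Ref.~\cite{FFO} for the second moment.

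\section{Conclusions}

We summed the large-$d$ perturbation series for a passive scalar in decaying Navier-Stokes turbulence. The sum is given by Eqs.~(\ref{eq:H}, \ref{eq:D}, \ref{eq:result}) at every Reynolds and Prandtl number. At large Reynolds number it yields the cascade rates (\ref{eq:flux}), the inertial-convective law (\ref{eq:K}), the Prandtl-dependent crossover (\ref{eq:Phi}) and the viscous-convective law (\ref{eq:k1}). No closure hypothesis or adjustable parameter enters.

These are statements about the sum of the term-by-term limit $d\to\infty$. We have not proved that finite-$d$ solutions converge to this sum outside perturbation theory. Nor do we exclude a $k^{-5/3}$ range at fixed $d$, beyond a value of $k/k_0$ that grows with $d$. In particular, the calculation does not give a new value of $K^\psi$ in three dimensions.

\begin{thebibliography}{99}
\bibitem{Verma} M. K. Verma, {\it Field theoretic calculation of scalar turbulence}, arXiv:nlin/0104001 (2001).
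\bibitem{Batchelor} G. K. Batchelor, J. Fluid Mech. {\bf 5}, 113 (1959).
\bibitem{YO} V. Yakhot and S. A. Orszag, J. Sci. Comput. {\bf 1}, 3 (1986).
\bibitem{Pr2} L. Ts. Adzhemyan, J. Honkonen, T. L. Kim, and L. Sladkoff, Phys. Rev. E {\bf 71}, 056311 (2005).
\bibitem{Review} M. K. Verma, {\it Turbulence: a nonequilibrium field theory}, arXiv:2501.19367 (2025).
\bibitem{Kraichnan} R. H. Kraichnan, Phys. Fluids {\bf 11}, 945 (1968).
\bibitem{BBPS} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Commun. Pure Appl. Math. {\bf 75}, 1237 (2022).
\bibitem{FFR} J.-D. Fournier, U. Frisch, and H. A. Rose, J. Phys. A {\bf 11}, 187 (1978).
\bibitem{A3} L. Ts. Adzhemyan, N. V. Antonov, P. B. Gol'din, T. L. Kim, and M. V. Kompaniets, J. Phys. A {\bf 41}, 495002 (2008).
\bibitem{A5} L. Ts. Adzhemyan, D. A. Davletbaeva, D. A. Evdokimov, and M. V. Kompaniets, arXiv:2610.01507 (2026).
\bibitem{Yakhot} V. Yakhot, {\it Strong turbulence in $d$ dimensions}, arXiv:chao-dyn/9805027 (1998).
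\bibitem{FFO} G. Falkovich, I. Fouxon, and Y. Oz, J. Fluid Mech. {\bf 644}, 465 (2010).
\bibitem{FLW} A. A. Fedorenko, P. Le Doussal, and K. J. Wiese, J. Stat. Mech. P04014 (2013); arXiv:1212.2117.
\bibitem{CI} P. Constantin and G. Iyer, Commun. Pure Appl. Math. {\bf 61}, 330 (2008).
\bibitem{ED} G. L. Eyink and T. D. Drivas, J. Stat. Phys. {\bf 158}, 386 (2015); T. D. Drivas and G. L. Eyink, J. Fluid Mech. {\bf 829}, 153 (2017).
\bibitem{CKLP} L. F. Cugliandolo, J. Kurchan, P. Le Doussal, and L. Peliti, Phys. Rev. Lett. {\bf 78}, 350 (1997).
\bibitem{FKL} G. Falkovich, V. Kazakov, and V. Lebedev, Physica A {\bf 249}, 36 (1998).
\bibitem{Janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.~5.
\bibitem{LW} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. {\bf 89}, 125702 (2002).
\bibitem{BMP} J.-P. Bouchaud, M. M\'ezard, and G. Parisi, Phys. Rev. E {\bf 52}, 3656 (1995).
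\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\it Bernstein Functions} (De Gruyter, 2012), Chaps.~1 and 3.
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II (Wiley, 1971), Sec.~XIII.5.
\bibitem{LC} W.-C. Liu and C. W. Clark, J. Phys. B {\bf 25}, L517 (1992).
\end{thebibliography}

\begin{table}[h]
\caption{Scalar turbulence at large $d$. The first-order numbers are taken from the entries for $d=25$, 50 and 100 in Ref.~\cite{Verma}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & First order \cite{Verma} & All orders, $d\to\infty$ \\ \hline
Inertial-convective spectrum & $k^{-5/3}$ (assumed) & $k^{-2}$ (derived) \\
$K^\psi/K^u$ & $0.97$--$1.00$ & $1$, for every $Pr$ \\
$K^\psi/d^{1/3}$ & $0.73$--$0.83$ & $(2\pi)^{-1/2}(k_0/k)^{1/3}$ \\
Dependence on $Pr$ & not treated & Eqs.~(\ref{eq:inner}, \ref{eq:Phi}) \\
Viscous-convective spectrum & not treated & $\Pi^\psi t_c/(\sqrt2\,k)$ \\
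\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
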